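# A short self-contained reduction of Zieve's conjecture to three branch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sun, Xu, Ye and Zhou proved that, in each degree, Zieve's conjecture on the Hurwitz existence problem follows from its three-point case. Their proof uses the Baroni–Petronio classification of branch data with a two-part partition, together with a series of explicit constructions. We give a short proof that uses no earlier realizability theorem. It merges the two partitions of least defect, and consists of three elementary lemmas and three cases.

## 1. Introduction

For a partition $\lambda$ of $d$, let $\ell(\lambda)$ be its number of parts, $b(\lambda)=d-\ell(\lambda)$ its *defect*, and $m(\lambda)$ the lcm of its parts. The partition is *nontrivial* if $b(\lambda)>0$.

A *candidate datum* of degree $d$ is a tuple $\Lambda=(\lambda_1,\dots,\lambda_k)$ of nontrivial partitions of $d$ whose total defect $\sum_i b(\lambda_i)$ is even and at least $2d-2$. It is

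- *coprime* if the parts of each $\lambda_i$ have gcd $1$;
- *Zieve-admissible* if it is coprime and satisfies the *lcm condition* $\sum_i\bigl(1-1/m(\lambda_i)\bigr)\ne2$;
- *realizable* if there are $\sigma_i\in S_d$ of cycle types $\lambda_i$ that generate a transitive group and satisfy $\sigma_1\cdots\sigma_k=1$.

Zieve conjectured that every Zieve-admissible datum is realizable [5, §3.9]. We prove the following.

**Theorem.** *Fix $d\ge2$, and suppose that every Zieve-admissible triple of degree $d$ is realizable. Then every coprime candidate datum of degree $d$ with $k\ge4$ entries is realizable. In particular, so is every Zieve-admissible datum of degree $d$ with $k\ge4$ entries.*

**Previous results.** The last assertion is the main theorem of Liu, Sun, Xu, Ye and Zhou [3], and theirs is the only earlier proof I know of. It relies on the following results:

- the product theorems of Edmonds, Kulkarni and Stong [2, §4];
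- the realizability of data containing $[d]$ [2, Proposition 5.2];
- the Baroni–Petronio classification of data containing a two-part partition [1], which has thirteen exceptional cases and depends on work of Pakovich [4].

It then develops incidence-forest constructions, a genus-lowering construction, and several lemmas for avoiding prescribed values of the lcm.

In prime degree, the analogous reduction to three points is in [2]. Song, Wen and Zhang [6] have since proved that all candidate data of prime degree are realizable.

**What is new.** The contribution is the proof, which assumes none of these results. (Dropping the lcm condition for $k\ge4$ is only a convenience for the induction.) There are three simplifications.

1. A coprime candidate triple can fail the lcm condition only if its total defect is $2d-2$ and every entry has the shape $[1,m,\dots,m]$. This replaces all the lcm-avoidance lemmas.
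2. One operation, conjugating a factor by a transposition, supplies all the products we need. It replaces the explicit forest and genus-lowering constructions.
3. We always merge the two partitions of least defect. The remaining entries then carry enough defect to make the classification [1] unnecessary.

**Borrowed ideas.** Merging two branch points goes back to [2]. Lemma 1 is a weak form of the product theorems there, and we prove it directly. Two ideas come from [3, §§4–5]: giving up two units of defect to gain a fixed point, and fusing parts while retaining a $2$ and an odd part. For partitions with a part $1$, inequality (2) below is [3, Lemma 4.3]. The affine permutations in Lemma 3(b) are classical.

## 2. Three lemmas

We compose permutations from right to left and count fixed points as cycles. We use two standard facts.

- If $x,y$ lie in different cycles of $\sigma$, passing to $(x\ y)\sigma$ joins these two cycles. If they lie in the same cycle, it splits that cycle in two. The other cycles are unchanged.
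- A permutation of type $\lambda$ has sign $(-1)^{b(\lambda)}$. Hence defects add modulo $2$ under multiplication.

For a transposition $t=(x\ y)$ we have $\alpha t\alpha^{-1}=(\alpha x\ \ \alpha y)$, and therefore
$$
(t\alpha t)\,\beta=(x\ \ y)\,(\alpha x\ \ \alpha y)\,\alpha\beta. \tag{1}
$$
We call the replacement of $\alpha$ by $t\alpha t$ the *switch at $x,y$*. It preserves the cycle type of $\alpha$.

**Lemma 1 (few cycles).** *Let $\nu_1,\dots,\nu_r$ be partitions of $n$, with $r\ge2$, and put $e=n-\sum_i b(\nu_i)$. There are permutations of types $\nu_1,\dots,\nu_r$ whose product has at most $\max(2,e)$ cycles. If $e$ is odd and $e\le1$, this product is an $n$-cycle.*

*Proof.* The number of cycles of any such product is congruent to $e$ modulo $2$, so the second assertion follows from the first.

Let $r=2$. Call a pair $(\alpha,\beta)$ of the given types *optimal* if $\alpha\beta$ has the least possible number $c$ of cycles. We assume $c\ge3$ and show that $c=e$.

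*Step 1: for every optimal pair, the cycles of $\alpha\beta$ are the orbits of $\langle\alpha,\beta\rangle$.*

It suffices to show that $\alpha$ preserves each cycle of $\alpha\beta$. Suppose that $x\in A$ and $\alpha x\in B$, where $A,B$ are distinct cycles. Choose a third cycle $C$, a letter $y\in C$, and a letter $w$ with $\alpha w\in C$.

- If $\alpha y\notin B$, switch at $x,y$. The factor $(\alpha x\ \alpha y)$ joins $B$ to one other cycle. This leaves $x$ and $y$ in different cycles, which $(x\ y)$ joins.
- If $w\notin A$, switch at $x,w$. The factor $(\alpha x\ \alpha w)$ joins $B$ to $C$, and then $(x\ w)$ joins $A$ to another cycle.
- If $\alpha y\in B$ and $w\in A$, switch at $y,w$. The factor $(\alpha y\ \alpha w)$ joins $B$ to $C$, and then $(y\ w)$ joins the result to $A$.

In each case (1) gives a product with $c-2$ cycles, a contradiction.

*Step 2: counting the orbits.*

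Given an optimal pair, form the bipartite multigraph whose vertices are the cycles of $\alpha$ and the cycles of $\beta$. Each letter is an edge joining the two cycles that contain it. The components correspond to the orbits of $\langle\alpha,\beta\rangle$, so there are $c$ of them.

Suppose that some edge $x$ is not a bridge. Choose an edge $y$ in another component and switch at $x,y$. In the graph, this exchanges the $\alpha$-ends of $x$ and $y$. The old component of $x$ is connected without $x$, and it is now attached to both old ends of $y$. So the new graph has $c-1$ components.

On the other hand, the factor $(\alpha x\ \alpha y)$ in (1) joins two cycles, so the new product has at most $c$ cycles. The new pair is thus optimal and has only $c-1$ orbits, contrary to Step 1.

The graph is therefore a forest, and $c=\ell(\nu_1)+\ell(\nu_2)-n=e$.

For $r>2$, induction gives a product $\pi$ of the first $r-1$ factors with $p\le\max(2,e+b(\nu_r))$ cycles. By the case $r=2$ and conjugation, there is a $\beta$ of type $\nu_r$ such that $\pi\beta$ has at most $\max(2,p-b(\nu_r))\le\max(2,e)$ cycles. ∎

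**Lemma 2 (gaining a fixed point).** *Let $\lambda,\nu$ be nontrivial partitions of $d$, at least one of which has no part $1$. Put $e=d-b(\lambda)-b(\nu)$. There are permutations of types $\lambda,\nu$ whose product has a fixed point and at most $\max(2,e)+2$ cycles.*

*Proof.* Take $\alpha,\beta$ from Lemma 1. By hypothesis, some letter $y$ is moved by both. Then $x=\beta^{-1}y$ and $z=\alpha y$ both differ from $y$. If $x=z$, then $\alpha\beta$ already fixes $x$. Otherwise $t=(x\ z)$ fixes $y$, so $(t\alpha t)\beta$ fixes $x$. By (1), this switch adds at most two cycles. ∎

Call a coprime candidate triple *Euclidean* if it fails the lcm condition.

**Lemma 3 (Euclidean triples).** *Let $(\nu_1,\nu_2,\nu_3)$ be a Euclidean triple of degree $d$, and put $m_i=m(\nu_i)$.*

*(a) Its total defect is $2d-2$, and $\nu_i=[1,m_i,\dots,m_i]$ for each $i$.*

*(b) If $\nu_1=[1,d-1]$, the triple is realizable.*

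*Proof.* (a) Let $\nu=[x_1,\dots,x_\ell]$ be a partition of $d$ with gcd $1$ and lcm $m\ge2$. We claim that
$$
m\ell-d=\sum_j(m-x_j)\ge m-1,
$$
with equality only for $\nu=[1,m,\dots,m]$. This is clear if some part is $1$. If no part is $1$, then at least two parts are proper divisors of $m$, since otherwise the smallest part would divide all the others. Each of these two contributes at least $m/2$, so the sum is at least $m$.

The claim rearranges to
$$
b(\nu)\le(d-1)(1-1/m). \tag{2}
$$
Summing over the triple gives
$$
2d-2\le\sum_i b(\nu_i)\le(d-1)\sum_i(1-1/m_i)=2d-2.
$$
So equality holds throughout, which proves (a).

(b) We have $\sum_i1/m_i=1$. Up to order, the solutions are $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Hence $d=m_1+1\in\{3,4,5,7\}$ is a prime power.

By (a), each $m_i$ divides $d-1$. Let $\omega$ generate $\mathbb F_d^\times$ and put $\zeta_i=\omega^{(d-1)/m_i}$. Then $\zeta_i$ has order $m_i$, and $\zeta_1\zeta_2\zeta_3=1$. Define permutations of $\mathbb F_d$ by
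$$
\sigma_1(x)=\zeta_1x,\qquad \sigma_2(x)=\zeta_2x+1,\qquad \sigma_3=(\sigma_1\sigma_2)^{-1}.
$$
Each $\sigma_i$ is affine with multiplier $\zeta_i\neq1$, so it is conjugate to $x\mapsto\zeta_ix$ and has type $\nu_i$. The group they generate is transitive, because $\sigma_1$ is transitive on $\mathbb F_d^\times$ and $\sigma_2$ moves $0$. ∎

## 3. Proof of the theorem

We use induction on $k\ge4$. Let $\Lambda=(\lambda_1,\dots,\lambda_k)$ be a coprime candidate datum, and write $b_i=b(\lambda_i)$. Note that $d\ge3$, since $[2]$ has gcd $2$.

Realizability does not depend on the order of the entries, because adjacent factors $\sigma,\tau$ can be replaced by $\sigma\tau\sigma^{-1},\sigma$. Order the entries so that
$$
b_1\le b_2\le\dots\le b_k,
$$
and so that, **among entries of equal defect, those with a part $1$ come first.** Put
$$
e=d-b_1-b_2,\qquad R=b_3+\dots+b_k,\qquad v=b_1+b_2+R.
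$$
Since $k\ge4$, we have $R\ge v/2\ge d-1$.

Let $\mu$ be the cycle type of a product of two permutations of types $\lambda_1,\lambda_2$, and put $\Lambda'=(\mu,\lambda_3,\dots,\lambda_k)$. By conjugation, every permutation of type $\mu$ is such a product. So any realization of $\Lambda'$ gives one of $\Lambda$: factor its first permutation, which can only enlarge the generated group.

The total defect of $\Lambda'$ is
$$
v'=d-\ell(\mu)+R=v+e-\ell(\mu), \tag{3}
$$
and it is even because $v'\equiv v \pmod 2$.

Call $\mu$ *usable* if it is nontrivial, has gcd $1$, and gives $v'\ge2d-3$. By parity, $\Lambda'$ is then a coprime candidate datum. If $k\ge5$, it is realizable by induction. If $k=4$, it is realizable by hypothesis unless it is Euclidean. **It therefore suffices to find a usable $\mu$ for which $\Lambda'$ is not a Euclidean triple.**

### Case 1: $e\ge3$, and $\lambda_2$ has a part $1$ or $2$

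The partition $\lambda_2$ has $d-b_2=b_1+e\ge b_1+3$ parts. Select $b_1+1$ of them as follows.

- If $\lambda_2$ has a part $1$, select its $b_1+1$ largest parts.
- Otherwise $\lambda_2$ has a part $2$ and, having gcd $1$, an odd part. Select any $b_1+1$ parts other than these two.

Let $s$ be the sum of the selected parts. Then $s\ge2b_1$. This is clear if every selected part is at least $2$. If a part $1$ is selected, then so are all parts greater than $1$, and $s=b_2+b_1+1>2b_1$.

A permutation of defect $b_1$ moves at most $2b_1$ letters. We can therefore delete $d-s$ parts equal to $1$ from $\lambda_1$, leaving a partition of $s$ of defect $b_1$. The selected parts of $\lambda_2$ form a partition of $s$ of defect $s-b_1-1$. These defects sum to $s-1$, so Lemma 1 gives permutations of these two types whose product is an $s$-cycle.

On the other $d-s$ letters, extend the first permutation by the identity and the second by cycles of the unselected lengths. The type $\mu$ of the product is $\lambda_2$ with the selected parts replaced by their sum. It is nontrivial and has $e$ parts, so $v'=v$ by (3).

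With the first selection, $\mu$ has a part $1$, at least three parts, and a largest part $s$ that occurs only once. With the second, $\mu$ has a part $2$, an odd part, and no part $1$. Either way, $\mu$ has gcd $1$ and is not of the form $[1,m,\dots,m]$. Thus $\mu$ is usable, and $\Lambda'$ is not a Euclidean triple by Lemma 3(a).

### Case 2: Case 1 does not apply, and $\lambda_j$ has no part $1$ for some $j\in\{1,2\}$

The parts of $\lambda_j$ are at least $2$ and are not all equal. Hence $d\ge5$ and $2b_j\ge d+1$. Lemma 2 gives a product type $\mu$ with a part $1$, and so with gcd $1$, such that
$$
\ell(\mu)\le\max(2,e)+2 .
$$
Since $d\ge5$ and $e\le d-b_j\le d-3$, we have $\ell(\mu)<d$. Thus $\mu$ is nontrivial.

Suppose first that $e\ge3$. As Case 1 does not apply, all parts of $\lambda_2$ are at least $3$. They are not all equal, so $3b_2\ge2d+1$. By (3),
$$
v'\ge v-2\ge b_1+3b_2-2\ge2d .
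$$
So $\mu$ is usable, and $\Lambda'$ is not a Euclidean triple by Lemma 3(a).

Suppose now that $e\le2$. Then $\ell(\mu)\le4$, and (3) gives
$$
v'\ge d-4+R\ge d-4+2b_j\ge2d-3,
$$
so $\mu$ is usable. If $\Lambda'$ were a Euclidean triple, then $\lambda_3$ and $\lambda_4$ would each have a part $1$, by Lemma 3(a). Our rule for ordering equal defects would force $b_3,b_4\ge b_j+1$. The same estimate would then give $v'\ge2d-1$, contrary to Lemma 3(a).

### Case 3: Case 1 does not apply, and both $\lambda_1$ and $\lambda_2$ have a part $1$

Here $e\le2$.

If $e$ is odd, we realize $\Lambda$ directly. Since $v$ is even, $d-R\equiv e\pmod 2$. Thus $e$ and $d-R$ are both odd and at most $1$. By Lemma 1, there are $\sigma_i$ of types $\lambda_i$ such that $\sigma_1\sigma_2$ and $\sigma_3\cdots\sigma_k$ are both $d$-cycles. Conjugate $\sigma_1,\sigma_2$ simultaneously so that these two cycles are mutually inverse. Then $\sigma_1\cdots\sigma_k=1$, and the generated group is transitive because it contains a $d$-cycle.

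If $e$ is even, delete a part $1$ from each of $\lambda_1,\lambda_2$. This gives partitions of $d-1$ with the same defects, and $(d-1)-b_1-b_2=e-1$ is odd and at most $1$. By Lemma 1, some product of permutations of these types is a $(d-1)$-cycle. Restoring a common fixed point gives the product type $\mu=[1,d-1]$. It is usable, since $d\ge3$ and
$$
v'=d-2+R\ge2d-3.
$$
We are done unless $\Lambda'$ is a Euclidean triple, and in that event $\Lambda'$ is realizable by Lemma 3(b).

The three cases are exhaustive, so $\Lambda$ is realizable. ∎
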